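# Generic staircasing and the continuum limit of the one-dimensional Perona–Malik scheme

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the standard semi-discrete scheme for the one-dimensional Perona–Malik equation, with data that have a backward parabolic region. For almost every smooth datum, we prove that this region instantly becomes a microscopic staircase, and that every limit of the scheme solves an explicit free boundary problem for all times. The same holds for a fixed datum sampled with very small noise. We also prove that two solutions of the free boundary problem can separate only when the height of an edge reaches zero and the edge survives. Until then the whole sequence converges, and the limit depends continuously on the datum. The main tool is a new volume estimate for the discrete flow.

## 1. Introduction

The one-dimensional Perona–Malik equation [PM] is

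$$u_t=g(u_x)_x\ \text{ in }(0,1),\qquad u_x=0\ \text{ at }x=0,1,\qquad g(p)=\frac{p}{1+p^2}.\tag{1}$$

It is forward parabolic where $|u_x|<1$ and backward parabolic where $|u_x|>1$. Its discretizations nevertheless behave stably. This is the *Perona–Malik paradox* [K].

We allow any smooth odd $g$ with $|g'|\le1$, $g''$ bounded, $g'>0$ on $(-1,1)$, $g'<0$ outside $[-1,1]$, and $g(\infty)=0$. Put $g_*=g(1)=\max|g|\le 1$, and let $\gamma$ be the inverse of $g|_{[-1,1]}$.

Let $n\ge3$, $h=1/n$ and $x_i=ih$. The *semi-discrete scheme* for $u_1,\dots,u_n$ is

$$\frac{du_i}{dt}=\frac{v_i-v_{i-1}}h,\qquad v_i=g(p_i),\quad p_i=\frac{u_{i+1}-u_i}h\quad(0<i<n),\qquad v_0=v_n=0.\tag{2}$$

We call $i\in\{1,\dots,n-1\}$ a *bond*, located at $x_i$. It is *supercritical* if $|p_i|>1$ and *subcritical* otherwise. Let $u^n(t,\cdot)$ equal $u_i$ on $(x_{i-1},x_i)$, and let $v^n(t,\cdot)$ be the piecewise affine interpolant of the $v_i$. Then $\partial_tu^n=\partial_xv^n$.

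### Previous results

- Ghisi and Gobbino [GG1] proved that $(u^n)$ is compact and that its limits solve (1) in the subcritical region of the datum.
- Bellettini, Novaga, Paolini and Tornese [BNPT] characterized the limits for data that are 1-Lipschitz away from finitely many jumps. For data with a supercritical interval they constructed a particular limit. It solves a free boundary problem of the kind found in [BNP] for a truncated energy, and the form of our limit problem comes from these two papers. In general, however, the limit depends on how the datum is discretized [BNPT].
- Gobbino and Picenni [GP] proved that all limits satisfy the maximum principle and have nonincreasing total variation.
- Picenni [P] proved staircasing for *minimizers* of the discrete energy with a fidelity term.
- Esedoḡlu [E] treated a different scaling. Helmers and Herrmann [HH] treated a related lattice with piecewise linear nonlinearity and well-prepared single-interface data.
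- For the fourth-order regularization, Caselli, Freguglia and Picenni [CFP] recently proved compactness, and gave examples of rapid energy loss and of discontinuous dependence. The limit is not identified.

Colombo and Gobbino [CG, §1] state two open problems. The first is to prove staircasing for "generic" data; they do not expect it for all data, because local classical solutions exist for a dense set [GG2]. The second is to characterize the limits in the supercritical region. In [GP], a satisfactory theory is described as a notion of solution that exists for a reasonable class of data, depends reasonably on them, and is the limit of the approximations.

We solve the first problem, solve the second for almost every smooth datum, and obtain such a theory up to an explicit kind of branching event.

## 2. Results

### The limit problem

A datum $u_0$ is **admissible** if it is the sum of some $f\in C^1[0,1]$ and a right-continuous step function with finitely many jumps, where:

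- $\{|f'|\ge1\}$ is a finite union of disjoint nondegenerate compact intervals in $(0,1)$;
- $\{|f'|>1\}$ is dense in these intervals;
- any jump located in one of these intervals has the sign of $f'$ there.

These intervals and the remaining jump points are the **edges** $K_j^0=[a_j^0,b_j^0]$, $1\le j\le N$. Let $\sigma_j=\pm1$ be the sign of the slope or of the jump, and put $K^0=\bigcup_jK_j^0$. Then

$$\sigma_j\big(u_0(y-)-u_0(x+)\big)>y-x\qquad\text{for }x<y\text{ in }K_j^0.\tag{3}$$

A **solution** with datum $u_0$ is a function $u(t,x)$, $t\geq0$, together with sets $K(t)=\bigcup_jK_j(t)$, satisfying (S1)–(S4) below. The components of $(0,1)\setminus K(t)$ are called *cells*.

- **(S1)** There are *extinction times* $T_j\in(0,\infty]$ such that $K_j(t)=[a_j(t),b_j(t)]$ for $t\le T_j$ and $K_j(t)=\emptyset$ for $t>T_j$. The functions $a_j\le b_j$ are continuous, $a_j$ is nondecreasing, $b_j$ is nonincreasing, and $K_j(0)=K_j^0$.
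- **(S2)** $u\in H^1(0,T;L^2(0,1))$ for all $T$, $u(0)=u_0$, and $u(t)=u_0$ in the interior of $K(t)$.
- **(S3)** In $\Omega=\{(t,x):t>0,\ x\in(0,1)\setminus K(t)\}$, $u$ is smooth and $u_t=g(u_x)_x$. For every $s>0$, $\sup_{\Omega\cap\{t\ge s\}}|u_x|<1$. For every $t>0$, $u_x(t,\cdot)$ tends to $0$ at the endpoints of each cell.
- **(S4)** Any jump of $u(t)$ at an endpoint of $K_j(t)$ has sign $\sigma_j$.

Solutions on bounded time intervals are defined in the same way. Thus edges are frozen, and cells evolve by the forward equation with Neumann conditions. A cell erodes an edge only when the jump between them has closed; see (12).

The **height** of an edge is
$$m_j(t)=\sigma_j\big(u(t,b_j(t)+)-u(t,a_j(t)-)\big),\qquad t\le T_j.$$
Let $T_*(u_0)$ be the supremum of the times up to which all solutions with datum $u_0$ coincide.

Put $v=g(u_x)$ in $\Omega$ and $v=0$ elsewhere. We say that the scheme **converges on $[0,T]$** to the solution if

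$$u^n\to u\ \text{ in }C([0,T];L^2(0,1)),\qquad v^n\to v\ \text{ in }L^1(0,T;C[0,1]).\tag{4}$$

### Main theorems

Let $\xi_1,\xi_2,\dots$ be independent and uniform on $[-1,1]$. We consider two settings.

**(I) Exact sampling of a random smooth datum.** Fix $\varepsilon>0$ and $f\in C^2[0,1]$ with $|f'(0)|,|f'(1)|<1$. Set
$$u_0=f+\varepsilon\sum_{k\ge1}e^{-\sqrt k}\xi_k\cos k\pi x,\qquad u_i^n(0)=u_0(x_i-h/2).$$

**(II) Noisy sampling of a fixed datum.** Fix an admissible $u_0$. Set $u_i^n(0)=u_0(x_i-h/2)+\varepsilon_n\xi_i$, where $n\varepsilon_n\to0$ and $\log(1/\varepsilon_n)=o(n)$.

**Theorem A (convergence and staircasing).** *In both settings, almost surely, $u_0$ is admissible and the following hold.*

1. *Every subsequence has a further subsequence that converges, on every $[0,T]$, to a solution with datum $u_0$.*
2. *The whole sequence converges on $[0,T]$ for every finite $T\le T_*(u_0)$, and the limit depends only on $u_0$.*
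3. *$K(t)=K^0$ for small $t$. For finite $T\le T_*(u_0)$ and every $\delta>0$, the measure of*
$$\{t\le T:\ \delta\le|p_i^n(t)|\le1/\delta\ \text{ for some }x_i\in K(t)\}$$
*tends to zero.*

Part 3 is staircasing: at most times, every slope in an edge is nearly horizontal or nearly vertical. Since $f$ is arbitrary in (I), the noiseless scheme has these properties for a prevalent set of smooth data that are subcritical at $0$ and $1$. This is "almost every" in the sense of [HSY].

**Theorem B (well-posedness).** *Every admissible $u_0$ has a solution. Moreover:*

1. *Two solutions coincide up to the first time at which an edge becomes extinct in one and not in the other. The height of that edge is then zero. In particular $T_*(u_0)>0$.*
2. *Suppose that, for each edge, the ranges of $u_0$ on the two adjacent cells are at positive distance. Then $T_*(u_0)=\infty$. This covers all monotone admissible data, for which also $K(t)\equiv K^0$.*
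3. *Every admissible datum can be changed into an admissible datum with the same edges and with $T_*=\infty$, by adding a step function of arbitrarily small $BV$ norm.*
4. *Let $u_0^k$ be admissible with $\|u_0^k-u_0\|_{C^1}\to0$, and let $u^k$ be solutions with these data obtained from the scheme as in Proposition 3 below. Then $u^k\to u$ in $C([0,T];L^2)$ for every finite $T\le T_*(u_0)$.*

We do not prove that $T_*=\infty$ for almost every smooth datum. If $T_*$ is finite, our convergence statement after $T_*$ is the subsequential one.

The key estimate concerns the quantity
$$\beta_n(t)=\max_i\big(g'(p_i(t))\big)^-,$$
where $r^-=\max\{-r,0\}$. It is small exactly when every supercritical slope is either nearly critical or very large.

**Theorem C (volume estimate).** *For all $R,T>0$ there is $C=C(g,R,T)$ such that, for all $n\ge3$,*
$$\int_{\{p(0)\in\mathbb R^{n-1}:\ h\|p(0)\|_1\le R\}}\exp\Big(\frac{n^2}4\int_0^T\beta_n(t)^2\,dt\Big)\,dp(0)\le\exp\big(Cn^{7/4}\log n\big).$$

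Liouville's formula does not give this, because subcritical bonds contract volume. We instead parametrize trajectories by the initial values of the subcritical slopes and by the exit times or final values of the supercritical ones. This parametrization is injective and has a very large Jacobian.

The use of invariant cones and unstable Jacobians is inspired by hyperbolic dynamics. We also use logarithmic convexity [AN], entropy inequalities of Plotnikov's type [Pl], and doubling of variables [CIL].

## 3. Elementary properties of the scheme

The slopes satisfy $dp_i/dt=\Delta_hv_i$, where $\Delta_hv_i=(v_{i+1}-2v_i+v_{i-1})/h^2$. Parts (a) and (c) below, and the variation bound in (b), are in [GG1].

**Lemma 1.**

(a) *Each of the conditions $p_i\le1$ and $p_i\ge-1$ is preserved in time.*

(b) *If $H$ is convex and Lipschitz and $G(p)=\int_0^pH'(g(s))\,ds$, then $\frac d{dt}G(p_i)\le\Delta_hH(v)_i$ almost everywhere. In particular $\|p\|_1$ is nonincreasing. Also, if $p_{i_0},p_{i_1}\ge0$ on $[0,t]$ and $p_i(0)\ge0$ for $i_0<i<i_1$, then all these slopes are nonnegative on $[0,t]$.*

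(c) $\int_0^\infty\|\partial_xv^n\|_{L^2}^2\,dt\le h\|p(0)\|_1$.

(d) *Let $\sigma=\pm1$. Suppose the bonds $i_0\le i\le i_1$ are initially subcritical with $\sigma v_i(0)\ge c>-g_*$. Put $\mu=\pi/(x_{i_1}-x_{i_0})$. Then on these bonds*
$$\sigma v_i(t)\ge-g_*+(g_*+c)e^{-\mu^2t}\sin\mu(x_i-x_{i_0}).$$

*Proof.* (a) If $p_i>1$, then $dp_i/dt\le2h^{-2}(g_*-g(p_i))\le2h^{-2}(p_i-1)$. Apply Gronwall's lemma to $(p_i-1)^+$. The other condition is symmetric.

(b) For smooth $H$ use $H'(v_i)(v_{i\pm1}-v_i)\le H(v_{i\pm1})-H(v_i)$. The general case follows by approximation, since the level sets of $g$ are finite. For the two consequences, take $H=|v|$ or $H=v^-$, so that $G=|p|$ or $G=p^-$, and sum over the relevant bonds.

(c) With $\varphi(p)=\int_0^pg\in[0,|p|]$, we have $\frac d{dt}h\sum\varphi(p_i)=-\|\partial_xv^n\|_{L^2}^2$.

(d) By (a), $dv_i/dt=g'(p_i)\Delta_hv_i$ with $0\le g'(p_i)\le1$. The proposed lower bound is a subsolution of this linear system. It lies below $\sigma v$ at $t=0$ and at $i_0,i_1$. Apply the discrete maximum principle. ∎

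## 4. Proof of the volume estimate

Use the fast time $\tau=n^2t\in[0,S]$, where $S=n^2T$, and denote $d/d\tau$ by a dot. Then $\dot p=\Delta g(p)$, where $\Delta=h^2\Delta_h$ acts on $\mathbb R^{n-1}$ with zero boundary values. Write $\beta(\tau)$ for $\beta_n$ in this time, $|\cdot|$ for the Euclidean norm, and $U(\tau)$ for the set of supercritical bonds. Constants $C$ depend only on $g,R,T$.

### Step 1. Exit coordinates

Discard the data for which some $|p_i|$ equals $1$ at time $0$ or $S$. Discard also those for which two different $|p_i|$ equal $1$ at the same time in $[0,S]$. The discarded set is closed. It is null, because the flow is smooth and invertible and the second condition has codimension two at each time.

On the remaining open set, $|p_i|=1$ implies $|v_{i\pm1}|<g_*$, and hence $\frac d{d\tau}|p_i|<0$. So each bond has one of three histories, and we define
$$\Phi_i(p(0))=\begin{cases}p_i(0)&\text{if }|p_i|<1\text{ on }[0,S],\\ p_i(S)&\text{if }|p_i|>1\text{ on }[0,S],\\ \tau_i&\text{if }|p_i|\text{ crosses }1\text{, necessarily once and downward, at time }\tau_i.\end{cases}$$
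The *exit times* $\tau_i$ are distinct. The histories, together with the signs of the initially supercritical slopes, divide the data into at most $5^n$ open classes. By the implicit function theorem, $\Phi$ is smooth on each class.

### Step 2. A monotone quantity

Let $\psi_i=i(n-i)/2$. Then $\Delta\psi=-1$ and $1\le\psi_i\le n^2$ on the bonds. For a set $U$ of bonds put
$$Q_U(w)=\sum_{i\in U}\psi_i|w_i|-\sum_{i\notin U}\psi_i|w_i|.$$

Suppose $\dot w=\Delta z$, where $\operatorname{sgn}z_i=-\operatorname{sgn}w_i$ on $U$ and $\operatorname{sgn}z_i=\operatorname{sgn}w_i$ off $U$. Kato's inequality $\operatorname{sgn}(z_i)\Delta z_i\le\Delta|z|_i$ and summation by parts give, almost everywhere,

$$\frac d{d\tau}Q_U(w)=-\sum_i\psi_i\operatorname{sgn}(z_i)\Delta z_i\ \ge\ \|z\|_1\ \ge\ \frac14\Big|\frac d{d\tau}\|w\|_1\Big|.\tag{5}$$

It follows that **$\Phi$ is injective on each class**. Indeed, two trajectories $p,\tilde p$ in one class with the same image have the same sets $U(\tau)$, with the same signs. Hence (5) applies between exit times to $w=p-\tilde p$ and $z=g(p)-g(\tilde p)$.

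Since $w_i(\tau_i)=0$, the function $Q_{U(\tau)}(w(\tau))$ is continuous, and therefore nondecreasing. It is at least $\|w(0)\|_1$ at time $0$ and at most $0$ at time $S$. Thus $w(0)=0$.

### Step 3. The linearized flow

Fix a retained trajectory with $\|p(0)\|_1\le Rn$, and put $\alpha_i=g'(p_i)$. The linearized equation is
$$\dot w=\Delta(\alpha w).\tag{6}$$
Inequality (5) applies to it between exit times.

Choose a partition $0=s_0<\dots<s_M=S$ that contains all exit times, has mesh at most $n^{1/4}$, and has $M\le Cn^{7/4}$. Put $U_k=U(s_k)$ and $Q_k=Q_{U_k}$. Let $E_k$ be the space of solutions of (6) such that
$$w_i(0)=0\ \text{ for }i\notin U_0,\qquad w_i(\tau_i)=0\ \text{ whenever }\tau_i\le s_k.$$

For $w\in E_k$, the function $Q_{U(\tau)}(w(\tau))$ is continuous on $[0,s_{k+1})$ and is initially at least $\|w(0)\|_1$. So (5) gives

$$\|w(s)\|_1\le4Q_k(w(\tau))\le4n^2\sum_{i\in U_k}|w_i(\tau)|\qquad\text{for }\tau\in[s_k,s_{k+1}],\ 0\le s\le\tau.\tag{7}$$

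Counting constraints gives $\dim E_k\ge\#U_k$. Hence, by (7), the map $w\mapsto w(\tau)|_{U_k}$ is an isomorphism from $E_k$ onto $\mathbb R^{U_k}$ for each $\tau\in[s_k,s_{k+1}]$.

We use the Hilbert norms
$$\|w\|_{(k)}^2=\sum_{l\le k}|w(s_l)|^2,$$
which increase with $k$. Let $\Gamma_k\ge1$ be the maximum of $\|w\|_{(k+1)}/\|w\|_{(k)}$ over $E_k\setminus\{0\}$, with $\Gamma_k=1$ if $E_k=\{0\}$.

### Step 4. Expansion on each subinterval

Put
$$\omega_k=\int_{s_k}^{s_{k+1}}\|\dot\alpha\|_\infty\,d\tau,\qquad X_k=\frac14\int_{s_k}^{s_{k+1}}\beta^2\,d\tau-5n^{1/4}\omega_k.$$
We claim that
$$\Gamma_k\ge n^{-C}e^{X_k}.\tag{8}$$
If $U_k=\emptyset$, then $X_k\le0$ and there is nothing to prove. Otherwise $b:=\beta(s_k)=-\alpha_i(s_k)\in(0,1]$ for some $i$.

*A growing solution.* Let $\langle y,y'\rangle_*=y\cdot(-\Delta)^{-1}y'$, so that $\frac12|y|\le\|y\|_*\le\frac n2|y|$. The operator $Ay=\Delta(\alpha y)$ is symmetric for this scalar product. Along a nonzero solution $y$ of (6),
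$$\Lambda:=\frac d{d\tau}\log\|y\|_*=\frac{\langle Ay,y\rangle_*}{\|y\|_*^2}=-\frac{\sum\alpha_ly_l^2}{\|y\|_*^2}.$$
By Cauchy–Schwarz,
$$\dot\Lambda=-\frac{\sum\dot\alpha_ly_l^2}{\|y\|_*^2}+2\,\frac{\|Ay\|_*^2\|y\|_*^2-\langle Ay,y\rangle_*^2}{\|y\|_*^4}\ge-4\|\dot\alpha\|_\infty.$$

Let $r=1-b/2$. Define $\zeta\in\mathbb R^n$ by $\zeta_l=0$ for $l\le i$ and $\zeta_l=r^{l-i-1}$ for $l>i$. Take $y(s_k)=\nabla\zeta$, where $(\nabla\zeta)_l=\zeta_{l+1}-\zeta_l$. At time $s_k$,
$$y_i=1,\qquad\sum_{l\ne i}y_l^2\le\frac{(1-r)^2}{1-r^2}\le\frac b2,\qquad\|y\|_*^2\le|\zeta|^2\le\frac2b.$$
Here $\|\nabla\zeta\|_*\le|\zeta|$ because $-\Delta=\nabla\nabla^{\mathsf T}$. Since $|\alpha_l|\le1$, we get $\Lambda(s_k)\ge b^2/4$. Therefore, on $[s_k,s_{k+1}]$,
$$\Lambda\ge b^2/4-4\omega_k\ge\beta^2/4-5\omega_k.$$
Rescale $y$ so that $\|y(s_k)\|_1=1$. Then $|y(s_{k+1})|\ge n^{-2}e^{X_k}$.

*Transfer to $E_k$.* Choose $w\in E_k$ that agrees with $y$ on $U_k$ at time $s_{k+1}$, and put $d=w-y$. By (5),
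$$Q_k(w(s_k))-n^2\le Q_k(d(s_k))\le Q_k(d(s_{k+1}))\le-\|d(s_{k+1})\|_1.$$
Since $Q_k(w(s_k))\ge0$ by (7), both $Q_k(w(s_k))$ and $\|d(s_{k+1})\|_1$ are at most $n^2$. Then (7) gives $\|w\|_{(k)}\le n^C$, and
$$n^{-2}e^{X_k}\le|w(s_{k+1})|+n^2\le\Gamma_k\|w\|_{(k)}+n^2\le n^C\Gamma_k.$$
This proves (8).

In fast time, Lemma 1(c) gives $\int_0^S\sum_i(v_i-v_{i-1})^2\,d\tau\le Rn$. As $\|\dot\alpha\|_\infty\le C|\Delta v|$, Cauchy–Schwarz yields $\sum_k\omega_k\le C\sqrt{Sn}\le Cn^{3/2}$. Summing the logarithms in (8), we obtain
$$\sum_k\log\Gamma_k\ge\frac14\int_0^S\beta^2\,d\tau-Cn^{7/4}\log n.\tag{9}$$

### Step 5. The Jacobian

Define $L:E_0\to\mathbb R^{U_0}$ by $L_iw=w_i(\tau_i)$ if bond $i$ exits, and $L_iw=w_i(S)$ otherwise. It maps $E_k$ into $\mathbb R^{U_k}$. Let $D_k$ and $D_k'$ be the absolute determinants of this restriction when $E_k$ carries the norms $\|\cdot\|_{(k)}$ and $\|\cdot\|_{(k+1)}$ respectively. The target is Euclidean, and empty determinants equal $1$.

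Diagonalize the two norms simultaneously. All the ratios are at least $1$ and the largest is $\Gamma_k$. Hence $D_k\ge\Gamma_kD_k'$.

If $s_{k+1}$ is not an exit time, then $D_k'=D_{k+1}$. If $s_{k+1}=\tau_i$, then $E_{k+1}=E_k\cap\ker L_i$. Completing an orthonormal basis of $E_{k+1}$ to one of $E_k$ gives
$$D_k'=\|L_i\|\,D_{k+1},$$
where $\|L_i\|$ is the dual norm on $(E_k,\|\cdot\|_{(k+1)})$. Take $w\in E_k$ such that $w(s_{k+1})|_{U_k}$ is the $i$-th unit vector. By (7), $\|w\|_{(k+1)}\le n^C$, so $\|L_i\|\ge n^{-C}$. This case occurs at most $n$ times.

Finally, $E_M=E_{M-1}$, and on this space (7) gives $|Lw|\ge n^{-C}\|w\|_{(M)}$. So $D_M\ge n^{-Cn}$. Altogether,
$$D_0\ge n^{-Cn}\prod_k\Gamma_k.\tag{10}$$

The derivative of $\tau_i$ in the direction $w(0)$ is $-w_i(\tau_i)/\dot p_i(\tau_i)$, and $|\dot p_i|\le4$. Also, $\Phi$ fixes the coordinates outside $U_0$. Therefore $|\det D\Phi|\ge4^{-n}D_0$. By (9) and (10),
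$$|\det D\Phi|\ge\exp\Big(\frac{n^2}4\int_0^T\beta_n^2\,dt-Cn^{7/4}\log n\Big).$$

By Lemma 1(b), $\Phi$ maps the data with $\|p(0)\|_1\le Rn$ into a cube of side $Cn^2$. It is injective on each of at most $5^n$ classes. So the integral of $|\det D\Phi|$ over these data is at most $(Cn^2)^n$. This proves Theorem C. ∎

### Random data

Call a sequence of solutions of (2) **typical** if $\int_0^T\beta_n^2\,dt\to0$ for every $T$. Call it **consistent** with $u_0$ if $u_i^n(0)=u_0(x_i-h/2)+r_i^n$, where
$$\max_i|r_i^n|+n\max_i|r_{i+1}^n-r_i^n|\to0.$$

**Corollary 2.** *In settings (I) and (II), almost surely, $u_0$ is admissible and the sequence is consistent and typical.*

*Proof.* Consistency is clear, and so is a deterministic bound $h\|p^n(0)\|_1\le R$. We show that $p^n(0)$ has a density bounded by $e^{o(n^2)}$.

In (II), condition on $\xi_1$. The map $(\xi_2,\dots,\xi_n)\mapsto p^n(0)$ is affine and triangular, with determinant $(n\varepsilon_n)^{n-1}$.

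In (I), condition on $(\xi_k)_{k\ge n}$. The map $(\xi_1,\dots,\xi_{n-1})\mapsto p^n(0)$ is affine with matrix
$$-\varepsilon e^{-\sqrt k}\,2n\sin(k\pi/2n)\,\sin(k\pi x_i).$$
The matrix $(\sin k\pi x_i)$ is $\sqrt{n/2}$ times an orthogonal matrix, and $2n\sin(k\pi/2n)\ge2$. So the absolute determinant is at least $\varepsilon^{n-1}e^{-n^{3/2}}$.

In both cases Theorem C and Markov's inequality give, for each $\delta>0$,
$$\mathbb P\Big(\int_0^T\beta_n^2\,dt>\delta\Big)\le e^{-\delta n^2/4+o(n^2)}.$$
Typicality follows from Borel–Cantelli.

For admissibility in (I), write $u_0'=F-c\,\xi_1\sin\pi x$, with $c=\varepsilon\pi/e$ and $F\in C^1$ independent of $\xi_1$. By Sard's theorem, $c\,\xi_1$ is almost surely a regular value of both functions $(F\mp1)/\sin\pi x$ on $(0,1)$. Then $u_0''\ne0$ wherever $|u_0'|=1$. Since $|u_0'|<1$ at $0$ and $1$, the datum is admissible. ∎

## 5. Identification of the limit

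We use the following classical facts [LSU, Chapter III]. Consider $q_t=(\alpha q_x)_x$ on a rectangle, with $\alpha$ measurable and $0<\delta\le\alpha\le1$.

- The Dirichlet problem is solvable in the energy class, and weak subsolutions obey the comparison principle.
- Bounded weak solutions are locally Hölder continuous. After the initial time, this holds up to any lateral side on which they vanish.
- If $\alpha=g'(q)$, Schauder estimates then give interior smoothness.

**Proposition 3.** *Let $u_0$ be admissible. Every consistent typical sequence, indexed by any infinite set of integers $n$, has a subsequence that converges on every $[0,T]$ to a solution. This solution has $K(t)=K^0$ for small $t$.*

*Proof.* Choose $\rho>0$ so that the intervals $I_j=[a_j^0-3\rho,b_j^0+3\rho]$ are disjoint and contained in $(0,1)$, and so that $\sigma_jf'\ge\frac12$ on $I_j$ when $K_j^0$ is nondegenerate. By consistency, the initial slopes have the following properties for large $n$.

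- The supercritical bonds lie within $o(1)$ of $K^0$.
- If $K_j^0$ is nondegenerate, then $\sigma_jp_i\ge\frac14$ on $I_j$.
- If $K_j^0$ is a point, then $I_j$ contains exactly one supercritical bond, and its sign is $\sigma_j$.

**Step 1. Compactness.** The mean of $u^n$ is conserved. By Lemma 1(b),(c) and Arzelà–Ascoli, a subsequence converges in $C([0,T];L^2)$, for all $T$, to some $u$ with $u_t\in L^2$ and $u(0)=u_0$. We may assume that $\beta_n(t)\to0$ for almost every $t$.

Let $K_j^n(t)$ be the convex hull of the supercritical bonds in $I_j$. By Lemma 1(a) it is nonincreasing in $t$. Passing to a subsequence, the time at which it becomes empty tends to some $T_j\in[0,\infty]$. By Helly's theorem we may assume that its endpoints converge, for each $t<T_j$, to monotone functions $a_j(t)\le b_j(t)$. This defines $K_j(t)\subset K_j^0$ for $t<T_j$. Set $K_j(t)=\emptyset$ for $t>T_j$.

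For $t\notin\{T_1,\dots,T_N\}$, the function $u(t)$ is 1-Lipschitz on each cell. Since $u_0$ is not 1-Lipschitz on $I_j$, neither is $u(t)$ for small $t$. Hence $T_j>0$. If $T_j<\infty$, put $K_j(T_j)=\bigcap_{t<T_j}K_j(t)$.

**Step 2. Large slopes persist.** For $0<\kappa<g_*$ let
$$G_\kappa(p)=\big|\{s\in(0,|p|):g(s)>\kappa\}\big|.$$
This bounded function corresponds to $H(v)=(|v|-\kappa)^+$ in Lemma 1(b).

*Claim. Let $J\subset K_j^0$ be an open interval and let $t>0$. Suppose that, for large $n$, $\sigma_jp_i\ge0$ on $J$ throughout $[0,t]$. Then $\max_{x_i\in J}|p_i(t)|\to\infty$.*

Take $\sigma_j=1$. Fix $0\le\phi\in C_c^\infty(J)$ with $\int\phi=1$. By admissibility, $-\int\phi'u_0>1$. So there are $s\in(0,t)$ and $\eta>0$ such that $\beta_n(s)\to0$ and
$$h\sum_i\phi(x_i)p_i(s)\to-\int\phi'u(s)=1+2\eta.$$
Since $\beta_n(s)\to0$, each slope at time $s$ is either at most $1+\eta$ or at least $M_n$, where $M_n\to\infty$. The slopes of the second kind contribute at least $\eta-o(1)$ to the sum.

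For $p\geq0$ put $F_\kappa(p)=p-G_\kappa(p)$. Then $F_\kappa\ge0$ and $F_\kappa(p)/p\to1$ as $p\to\infty$. Hence $h\sum\phi(x_i)F_\kappa(p_i(s))\ge\eta-o(1)$.

By Lemma 1(b), $\frac d{dt}F_\kappa(p_i)\ge\Delta_h\min(v,\kappa)_i$ on the support of $\phi$. Summing by parts and integrating in time gives
$$h\sum_i\phi(x_i)F_\kappa(p_i(t))\ge\eta-\kappa t\|\phi''\|_\infty-o(1).$$

Suppose that along a subsequence all slopes in $J$ at time $t$ are at most some $M\ge1$. For $\kappa<g(M)$ we then have $F_\kappa(p_i(t))\le\gamma(\kappa)$. Thus $\gamma(\kappa)\ge\eta-\kappa t\|\phi''\|_\infty$, which fails for small $\kappa$. The claim follows.

The claim has two consequences.

(i) *For $0<t<T_j$, the largest $|p_i(t)|$ in any open interval contained in $K_j(t)$ tends to infinity.* Indeed, the two extreme bonds of $K_j^n(t)$ have sign $\sigma_j$ throughout $[0,t]$. By Lemma 1(b), $\sigma_jp_i\ge0$ between them on $[0,t]$.

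(ii) *There is $t_0>0$ such that $K(t)=K^0$ for $t\le t_0$.* For point edges it suffices to take $t_0<\min_jT_j$. For a nondegenerate edge, apply Lemma 1(d) with $c=g(1/4)$ on $[a_j^0-3\rho,a_j^0-\rho]$ and on $[b_j^0+\rho,b_j^0+3\rho]$. The middle bonds of these intervals keep the sign $\sigma_j$ for a time independent of $n$. By Lemma 1(b), $\sigma_jp_i\ge0$ on $K_j^0$ during that time. So the claim applies to every subinterval of $K_j^0$.

**Step 3. Strong convergence of the flux.** Put $d_n(t)=\|\partial_xv^n(t)\|_{L^2}$. Fix $t>0$ different from all $T_j$. Along any subsequence on which $d_n(t)$ is bounded, $v^n(t)$ is precompact in $C[0,1]$. Let $V$ be a limit point.

By (i) and $g(\infty)=0$, $V$ vanishes in the interior of $K(t)$. On compact subsets of the cells, $p_i=\gamma(v_i)$ for large $n$, so $u_x(t)=\gamma(V)$ there. These two properties determine the continuous function $V$, and we call it $v(t)$. By Fatou's lemma, $v(t)$ is defined for almost every $t$.

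We have shown that, for every $B>0$ and almost every $t$,
$$\|v^n(t)-v(t)\|_\infty\,\mathbf 1_{\{d_n(t)\le B\}}\to0.$$
By Lemma 1(c), $|\{d_n>B\}|\le C/B^2$. Hence $v^n\to v$ in $L^1(0,T;C[0,1])$. Moreover $v\in L^2(0,\infty;H_0^1)$ and $u_t=v_x$.

Pass to a subsequence with $v^n(t)\to v(t)$ uniformly for almost every $t$, and put $q=\gamma(v)$.

**Step 4. Strict subcriticality.** For almost every $t$ there are only $o(n)$ supercritical bonds. Indeed, they lie within $o(1)$ of $K(t)$. Those in the interior of $K(t)$ have $v_i\to0$, hence $|p_i|\to\infty$, uniformly. The total variation is bounded, so they are $o(n)$ in number.

At subcritical bonds, $G_\kappa(p_i)=(\gamma(|v_i|)-\gamma(\kappa))^+$. Since $G_\kappa$ is bounded, Lemma 1(b) passes to the limit:
$$\partial_t\big(|q|-\gamma(\kappa)\big)^+\le\partial_{xx}\big(|v|-\kappa\big)^+\qquad\text{in }\mathcal D'\big((0,\infty)\times(0,1)\big).\tag{11}$$
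Also $h\sum G_\kappa(p_i)$ is nonincreasing for every $\kappa$. Therefore $\|q(t)\|_\infty$ is nonincreasing outside a null set of times.

For almost every small $t$, the continuous function $v(t)$ has the following properties.

- It vanishes at $0$ and $1$ and, by (ii), on the nondegenerate edges $K_j^0$.
- It vanishes at the point edges. There $u(t)$ has a jump by Step 1, so the single supercritical slope diverges.
- It satisfies $|v|<g_*$ off $K^0$, by Lemma 1(d) applied with both signs.

So $\|q(t)\|_\infty<1$ at these times. By monotonicity, $\operatorname{ess\,sup}_{t\ge s}\|q(t)\|_\infty<1$ for each $s>0$.

It follows that $v(t)=0$ on all of $K(t)$ for almost every $t$. It remains to check this when $K_j(t)=\{y\}$. There are supercritical bonds tending to $y$. Since $|v(t,y)|<g_*$, their slopes stay away from $\pm1$. Since $\beta_n(t)\to0$, the slopes must diverge, and so $v(t,y)=0$.

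**Step 5. Verification of (S1)–(S4).** For almost every $s<t$ we have $v(s)=0$ on $K(t)$. Together with $u_t=v_x$, this gives (S2).

Suppose that $a_j$ or $b_j$ jumps at a time $t$. On the interval lost at that time, $u(t)$ equals $u_0$ by continuity from the past, and is 1-Lipschitz by continuity from the future. This contradicts (3). So (S1) holds, and $\Omega$ is open.

By Lemma 1(a), $\sigma_jp_i\ge-1$ on $I_j$ at all times. Hence $\sigma_ju(t,x)+x$ is nondecreasing on $I_j$, which gives (S4).

Put $\alpha=g'(q)$. By Step 4, for $t\ge s>0$ the coefficient $\alpha$ is bounded away from zero and $q\in L^2_tH^1_x$. In $\Omega$ we have $q=u_x$ and $q_t=(\alpha q_x)_x$. So $u$ is smooth there, solves the equation, and satisfies the gradient bound in (S3).

For the Neumann condition, let $\kappa\to0$ in (11). This gives $|q|_t\le(\alpha|q|_x)_x$ in the whole strip. Let $y$ be the left endpoint of a cell at time $t>0$. Then $q(s,y)=0$ for almost every $s<t$.

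On $(t/2,t)\times(y,1)$, solve $\bar q_t=(\alpha\bar q_x)_x$ with initial value $1$ and zero lateral values. By comparison, $|q|\le\bar q$. Boundary Hölder continuity gives $|q(s,x)|\le C(x-y)^\theta$ for $3t/4<s<t$, with some $\theta>0$. By continuity in $\Omega$, this also holds in the cell at $s=t$. Right endpoints are treated in the same way. This completes (S3). ∎

## 6. Proofs of Theorems A and B

Existence in Theorem B follows from Corollary 2 and Proposition 3.

### Properties of arbitrary solutions

A solution is 1-Lipschitz on cells and continuous in time with values in $L^2$. It therefore extends continuously in $(t,x)$ to the lateral boundary of each moving cell. In particular $m_j$ is continuous. By (3), (S2) and (S4), we have $m_j\ge b_j-a_j$ and $m_j(0)>0$.

If $T_j<\infty$, then $u(t)$ is 1-Lipschitz near $K_j^0$ for $t>T_j$, and hence also for $t=T_j$. By (3), $K_j(T_j)$ is a point and $m_j(T_j)=0$.

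We also have a *front law*. Let $t_0<t\le T_j$. For almost every $x\in(b_j(t),b_j(t_0))$ there is $\theta\in(t_0,t)$ such that
$$b_j(\theta)=x,\qquad u(\theta,x+)=u_0(x).\tag{12}$$
Indeed, for all but countably many $x$ there is exactly one $\theta$ with $b_j(\theta)=x$. Then $u(s,x)=u_0(x)$ for $s<\theta$, while $u(s,x)\to u(\theta,x+)$ as $s\downarrow\theta$. By (S2), $u(\cdot,x)$ is absolutely continuous for almost every $x$, so the two values agree. The symmetric statement holds for $a_j$.

### Proof of Theorem B(1)

Let two solutions $u,\tilde u$ coincide on $[0,t_0]$, where $t_0\ge0$, and suppose the same edges survive beyond $t_0$ in both. It suffices to show that they coincide a little longer.

Choose $t_1>t_0$ such that, in both solutions, no edge becomes extinct in $(t_0,t_1]$ and the edges nondegenerate at $t_0$ remain so. Let $\ell$ be the maximum of $|a_j-\tilde a_j|$ and $|b_j-\tilde b_j|$ over the surviving edges and over $[t_0,t_1]$. If no edge survives, put $\ell=0$.

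We claim that for $t\in[t_0,t_1]$, and for $x,y$ in the closures of corresponding cells,
$$|x-y|\le\ell\quad\Longrightarrow\quad|u(t,x)-\tilde u(t,y)|\le\ell.\tag{13}$$
Here cells are delimited by the surviving edges only, and boundary values are taken from inside the cell.

Fix $x_0$ inside the common cell at time $t_0$. For $A,\epsilon>0$ put
$$\chi(r)=A\big((|r|-\ell)^+\big)^3,\qquad\eta=(24A\|g''\|_\infty+5)\epsilon.$$
Maximize, over $t\in[t_0,t_1]$ and $x,y$ in the two closed cells,
$$Z=u(t,x)-\tilde u(t,y)-\chi(x-y)-\epsilon(x-x_0)^2-\epsilon(y-x_0)^2-\eta(t-t_0).$$
Suppose a maximum occurs at some $t>t_0$.

If $x$ is the left endpoint of its cell, then $x-y\le\ell$, so $\chi'(x-y)\le0$. Also $u_x(t,x)=0$ and $x<x_0$. Thus $Z_x>0$, which is impossible. The other three boundary cases are the same, so $x$ and $y$ are interior points.

The equations $Z_x=Z_y=0$ give $|u_x(t,x)-\tilde u_x(t,y)|\le4\epsilon$. Let $\alpha=g'(u_x(t,x))$ and $\tilde\alpha=g'(\tilde u_x(t,y))$. The second derivative of $Z$ in the spatial direction $(\sqrt\alpha,\sqrt{\tilde\alpha})$ is nonpositive. Hence
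$$u_t-\tilde u_t\le\chi''\,(\sqrt\alpha-\sqrt{\tilde\alpha})^2+2\epsilon(\alpha+\tilde\alpha)\le6A|\alpha-\tilde\alpha|+4\epsilon<\eta.$$
This contradicts $Z_t\ge0$.

So the maximum occurs at $t_0$, where $u=\tilde u$ is 1-Lipschitz on the cell. Letting $\epsilon\to0$ gives, for $|x-y|\le\ell$,
$$u(t,x)-\tilde u(t,y)\le\sup_{r\ge0}\big(r-\chi(r)\big).$$
The right side tends to $\ell$ as $A\to\infty$. Exchanging the two solutions proves (13).

Now suppose $\ell>0$. Point edges do not move, so $\ell$ is attained by a nondegenerate edge. By symmetry we may assume $\sigma_j=1$ and $\ell=\tilde b_j(t)-b_j(t)$.

For almost every $x\in(b_j(t),\tilde b_j(t))$, take $\theta$ as in (12). Using (13), then (S4), then the monotonicity of $u_0$ on $K_j^0$, we get
$$\ell\ \ge\ \tilde u(\theta,\tilde b_j(\theta)+)-u(\theta,b_j(\theta)+)\ \ge\ u_0(\tilde b_j(\theta)-)-u_0(x)\ \ge\ u_0(\tilde b_j(t)-)-u_0(x).$$
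Let $x\downarrow b_j(t)$. By (3), the right side tends to a number strictly larger than $\ell$, a contradiction.

Hence $\ell=0$, and (13) gives $u=\tilde u$ on $[t_0,t_1]$. Finally, the heights of any fixed solution are positive on an initial time interval, and every other solution agrees with it there. So $T_*>0$. ∎

### Proof of Theorem A

Part 1 is Corollary 2 combined with Proposition 3. Part 2 follows because all subsequential limits coincide up to $T_*$.

The first assertion of part 3 is in Proposition 3. For the second, suppose $x_i\in K(t)$ and $\delta\le|p_i^n(t)|\le1/\delta$. Then
$$\|v^n(t)-v(t)\|_\infty\ge\min_{[\delta,1/\delta]}g>0.$$
By (4), the measure of such times tends to zero. ∎

### Proof of Theorem B(2)

Consider a cell up to the first extinction time, and a point $x_0$ of the initial cell. The function $u-\epsilon(x-x_0)^2-3\epsilon t$ has no maximum at a positive time. On the lateral boundary this follows from the Neumann condition, and in the interior from $0\le g'(u_x)\le1$. The same holds with $-u$ in place of $u$.

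So the values of $u$ in each cell stay in the closure of their initial range. Under the hypothesis, every height is bounded below by a positive constant. No extinction occurs, and part 1 gives $T_*=\infty$.

If $u_0$ is nondecreasing, adjacent ranges are at distance $m_j(0)>0$. Moreover $u(\theta,b_j(\theta)+)\ge u_0(b_j^0+)>u_0(x)$ for $x<b_j^0$. By (12), $b_j$ is constant, and likewise $a_j$. Nonincreasing data are symmetric. ∎

### Proof of Theorem B(3)

Suppose $K_j(t)=\{y\}$ on an open time interval. By (S2) and (S3), the even reflection of $u$ from either side of $y$ is a weak solution of a uniformly parabolic equation, so it is smooth. Thus $m_j$ is smooth on that interval.

Call a zero $t$ of $m_j$ *transversal* if $K_j$ is already a point at some earlier time and the left derivative of $m_j$ at $t$ is negative. Call any other zero *bad*. Transversality depends only on the past. A transversal zero must be an extinction, since otherwise $m_j$ would be smooth and nonnegative near it. By part 1 we obtain:

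(∗) A solution on $[0,T]$ with no bad zero before $T$ agrees on $[0,T]$ with every global solution having the same datum.

It therefore suffices to perturb $u_0$ until it has a global solution without bad zeros. We do this by a finite procedure in which edges may be marked. Initially none is marked.

Take a global solution $u$. Let $t'$ be the time of its first bad zero, say of $m_j$, with $K_j(t')=\{y\}$. Put $Y=\sigma_j\mathbf 1_{[y,1)}$, and perform one of two moves.

*Move 1, if $j$ is unmarked.* Add $\lambda Y$ to the datum, with $\lambda>0$ small, and mark $j$. Since $y\in K_j(t)$ for all $t\le t'$, the function $u+\lambda Y$ is a solution on $[0,t']$ for the new datum. Its $j$-th height is $m_j+\lambda$, and its other heights are unchanged. By (∗), every global solution for the new datum extends it.

*Move 2, if $j$ is marked.* Let $t''$ and $\lambda$ be the time and the size of the move that marked $j$. Since then, the solution on $[0,t'']$ has changed only by steps at other edges. So $m_j\ge\lambda$ on $[0,t'']$, we have $t''<t'$, and $K_j=\{y\}$ on $[t'',t']$. Also $m_j$ is smooth and positive on $(t'',t')$.

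By Sard's theorem, choose a regular value $\lambda'\in(0,\lambda)$ of $m_j$ on this interval. Take it so small that the first time $s$ with $m_j(s)=\lambda'$ is later than every extinction preceding $t'$. Subtract $\lambda'Y$ from the datum and erase all marks. Then $u-\lambda'Y$ is a solution on $[0,s]$ with no bad zero and with a new transversal zero at $s$. By (∗), every global solution for the new datum extends it.

Repeat with a global solution for the new datum. Consider the number of extinctions preceding the first bad zero. Move 1 does not decrease it, and Move 2 increases it. At most $N$ moves of the first kind can occur in a row. So the procedure stops after at most $(N+1)^2$ moves, each of which can be taken arbitrarily small. ∎

### Proof of Theorem B(4)

Each $u^k$ is the limit of a typical sequence consistent with $u_0^k$. From that sequence choose one member, with mesh $1/n_k$ and $n_k>n_{k-1}$, such that the following three quantities are at most $1/k$:

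- its consistency error;
- $\int_0^k\beta_{n_k}^2\,dt$;
- its distance from $u^k$ in $C([0,k];L^2)$.

The chosen members form a typical sequence. It is consistent with $u_0$, because $\|u_0^k-u_0\|_{C^1}\to0$. By Proposition 3 it converges to $u$ on $[0,T]$ for every finite $T\le T_*(u_0)$. Hence so does $u^k$. ∎
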